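# A short proof that Carleson measure estimates or ε-approximability imply uniform rectifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Azzam, Garnett, Mourgoglou and Tolsa that characterizes uniform rectifiability through bounded solutions of non-symmetric elliptic equations. Uniform rectifiability is obtained from one stopping time, one integration by parts and an elementary compactness argument. We use no monotonicity formula, singular integral, perturbation theorem or weak half-space approximation.

## 1. Introduction

Let $\Omega\subset\mathbb R^{n+1}$, $n\ge2$, be open and not necessarily connected. Put $E=\partial\Omega$, $\sigma=\mathcal H^n|_E$ and $\delta(X)=\operatorname{dist}(X,E)$. We assume throughout that:

- $E$ is *Ahlfors regular*: $\sigma(B(x,r))\approx r^n$ for $x\in E$ and $0<r<\operatorname{diam}E$.
- $\Omega$ satisfies the *corkscrew condition*: for the same $x$ and $r$, the set $B(x,r)\cap\Omega$ contains a ball of radius $\approx r$.

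The set $E$ is *uniformly rectifiable* if each such $E\cap B(x,r)$ has a subset of measure $\gtrsim r^n$ lying in the image of an $n$-dimensional ball of radius $r$ under a map with uniformly bounded Lipschitz constant.

Let $L=-\operatorname{div}A\nabla$, where $A$ is real, bounded and uniformly elliptic, but not necessarily symmetric. We assume that $A$ is locally Lipschitz in $\Omega$ and that
$$
|\nabla A|\le \frac C\delta,\qquad \int_{B(x,r)\cap\Omega}|\nabla A|\le Cr^n\quad(x\in E,\ r>0).\tag{1}
$$
A *solution* is a weak solution of $Lu=0$ in $\Omega$.

**Theorem.** *The following are equivalent.*

**(a)** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for every solution with $|u|\le1$ and every ball $B=B(x,r)$ with $x\in E$ and $r<\operatorname{diam}\Omega$, some $\varphi\in W^{1,1}(B\cap\Omega)$ satisfies*
$$\|u-\varphi\|_{L^\infty(B\cap\Omega)}<\varepsilon,\qquad\int_{B\cap\Omega}|\nabla\varphi|\le C_\varepsilon r^n.$$

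**(b)** *There is $C$ such that every solution with $|u|\le 1$ satisfies*
$$\int_{B(x,r)\cap\Omega}|\nabla u|^2\,\delta\le Cr^n\qquad(x\in E,\ r>0).$$

**(c)** *$E$ is uniformly rectifiable.*

This contains [AGMT, Theorem 1.1], which differs in two ways.

First, (a) and (b) are imposed there on both $L$ and $L^*=-\operatorname{div}A^T\nabla$. That version follows by applying our theorem to $A$ and to $A^T$.

Second, the integral bound in (1) is imposed there with $|\nabla A(Y)|$ replaced by the Lipschitz constant of $A$ on $\{Z\in\Omega\cap B(Y,M_0\delta(Y)):\delta(Z)\ge\delta(Y)/4\}$, where $M_0\ge4$. This quantity dominates $|\nabla A(X)|$ whenever $Y\in B(X,\delta(X)/4)$, so that hypothesis implies both parts of (1).

### Previous proofs

The implications (c)⇒(a) and (c)⇒(b) are due to Hofmann, Martell and Mayboroda [HMM], and are quoted in [AGMT]. The problem is to deduce (c). I know of three routes.

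- For the Laplacian, Garnett, Mourgoglou and Tolsa [GMT] construct a corona decomposition for harmonic measure. They then apply the Riesz transform theorem of Nazarov, Tolsa and Volberg [NTV].
- For variable coefficients, [AGMT] constructs corona decompositions for $L$ and $L^*$. Where the two Green functions are large on a common region, it follows Lewis and Vogel [LV] and Hofmann, Le, Martell and Nyström [HLMN]. The remaining cubes require a new Alt–Caffarelli–Friedman formula and a new topological criterion for uniform rectifiability.
- Cao, Hidalgo-Palencia and Martell [CHM] prove (b)⇔(c) for $L$ alone under (1), and also for perturbations of such operators. They prove a perturbation theorem for corona decompositions, which reduces matters to symmetric $A$. They then use an integration by parts of Hofmann, Martell and Toro [HMT] and the argument of [HLMN]. That argument first establishes a weak half-space approximation property, and then shows that this property implies uniform rectifiability.

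The last route is the simplest I know for the full theorem. The recent parabolic analogue of [GMT] in [BHHW] also passes through half-space approximation.

### What is new

The contribution is the proof of (a)⇒(c) and (b)⇒(c) in Sections 3–5. It rests on three simplifications.

1. The stopping time is that of [GMT], but its packing is proved by testing on a single solution, the elliptic measure of one set. No random sums are needed, and (a) and (b) are treated together.
2. The estimate for $\int g|\nabla^2g|^2$ is proved directly for non-symmetric $A$, with a single Green function $g$. The antisymmetric part of $A$ contributes only a term of size $|\nabla A|$. This removes the second Green function, the monotonicity formula and the topological criterion of [AGMT], and the perturbation theorem of [CHM].
3. We use this estimate on all components of a Whitney region at once. In a limit, $g$ is affine on each component of $\{g>0\}$, so the boundary consists of at most two hyperplanes. This replaces both the Lewis–Vogel argument and the theory of weak half-space approximation.

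Besides standard elliptic estimates, these sections use one classical geometric criterion of David and Semmes, on which [NTV] and [HLMN] also rely. For completeness, Section 6 derives the known converse from the case of Lipschitz domains.

## 2. Standard tools

Implicit constants depend only on the standing assumptions and on the constants in whichever of (a), (b), (c) is assumed. Further dependence is shown by subscripts. We write $\hat X$ for a point of $E$ nearest to $X$.

### Cubes

We use the usual dyadic cubes on $E$ [DS]. For each integer $k$ with $2^{-k}\le\frac1{10}\operatorname{diam}E$, the cubes of generation $k$ form a Borel partition of $E$, and these partitions are nested. A cube $Q$ of generation $k$ has side $\ell(Q)=2^{-k}$ and a centre $x_Q\in Q$, with
$$\operatorname{diam}Q\le\ell(Q),\qquad E\cap B(x_Q,c_0\ell(Q))\subset Q,\qquad\sigma(Q)\approx\ell(Q)^n.$$
Cubes carry their generation, and inclusion between cubes refers to the dyadic ordering.

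A family $\mathcal F$ of cubes is *Carleson* if $\sum_{Q\in\mathcal F,\,Q\subset R}\sigma(Q)\le C\sigma(R)$ for all cubes $R$. A *tree with top $P$* is a nonempty family of subcubes of $P$ which contains, with each member $Q$, all cubes between $Q$ and $P$.

For fixed $N$, the Whitney regions
$$U_Q^N=\{X\in\mathbb R^{n+1}:\ |X-x_Q|<N\ell(Q),\ \delta(X)>\ell(Q)/N\}$$
have overlap at most $C_N$, since $X\in U_Q^N$ forces $\ell(Q)\approx_N\delta(X)$.

Call $Q$ *$\varepsilon$-flat* if there is a finite union $\Pi$ of hyperplanes such that
$$|\delta-\operatorname{dist}(\cdot,\Pi)|\le\varepsilon\ell(Q)\quad\text{on }B(x_Q,2\ell(Q)).$$
In that ball, each of $E$ and $\Pi$ then lies within $\varepsilon\ell(Q)$ of the other. We use the criterion of bilateral approximation by unions of planes.

**BAUP criterion** [DS, Proposition II.3.18]. *If for every $\varepsilon>0$ the cubes that are not $\varepsilon$-flat form a Carleson family, then $E$ is uniformly rectifiable.*

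### Elliptic estimates

Let $\omega^X$ be the elliptic measure of $L$; its mass is at most $1$. Let $G(p,\cdot)$ be the Green function with pole $p$, extended by zero outside $\Omega$. It solves the adjoint equation in $\Omega\setminus\{p\}$.

The following estimates are standard and need no regularity of $A$; see [HKM], [HK] and [CHM, §2]. For $x\in E$, $0<r<\frac14\operatorname{diam}E$ and $X,p\in\Omega$,
$$1-\omega^X(B(x,r))\lesssim\Big(\frac{|X-x|}r\Big)^\alpha,\qquad 0\le G(p,X)\lesssim|p-X|^{1-n},\tag2$$
where $\alpha>0$, and
$$\omega^p(B(x,r/2))\lesssim r^{n-1}\sup_{B(x,r)}G(p,\cdot)\lesssim\omega^p(B(x,4r))\qquad\text{if }|p-x|\ge4r.\tag3$$

To recall why (3) holds, apply the identity $\int\phi\,d\omega^p=-\int A^T\nabla G(p,\cdot)\cdot\nabla\phi$ to a bump function $\phi$ and use Caccioppoli's inequality. This gives the left side. For $Y\in B(x,r)$, Bourgain's estimate gives $r^{n-1}G(\cdot,Y)\lesssim1\lesssim\omega^{(\cdot)}(B(x,4r))$ on $\Omega\cap\partial B(x,2r)$. The maximum principle then gives the right side.

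We also use Harnack's inequality and interior Hölder continuity. Since $A$ is locally Lipschitz, solutions for $L$ and $L^*$ lie in $C^1\cap W^{2,2}_{\rm loc}$. Since $|\nabla A|\lesssim1/\delta$, the interior gradient estimate and Harnack's inequality [GT, Chapter 8] give
$$|\nabla g(X)|\lesssim \frac{g(X)}{\delta(X)}\qquad\text{if }g\ge0\text{ and }L^*g=0\text{ in }B(X,\delta(X)/2)\subset\Omega.\tag4$$

## 3. The stopping time

Until the end of Section 5, assume (b), or assume (a) for the single value $\varepsilon=1/10$.

For $p\in\Omega$ with $\delta(p)\le\frac1{10}\operatorname{diam}E$ and for $0<\tau<1/8$, put
$$\Delta(p)=B(\hat p,\tau\delta(p)),\qquad q(p)=\hat p+\tau^2(p-\hat p),\qquad V(p)=B\big(p,(1-\tau^2/2)\delta(p)\big).$$
By (2) and (3), $\omega^p(\Delta(p))\lesssim\tau^{n-1}$ and $1-\omega^{q(p)}(\Delta(p))\lesssim\tau^\alpha$. Fix $\tau$ so small that
$$\omega^p(\Delta(p))\le\tfrac18,\qquad\omega^{q(p)}(\Delta(p))\ge\tfrac78.\tag5$$
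Harnack's inequality in $B(p,\delta(p))$ gives a constant $H\ge1$ with $v(q(p))\le Hv(p)$ for all nonnegative solutions $v$. Set $\theta=1/(16H)$.

For each cube $Q$, let $p_Q$ be the centre of a corkscrew ball in $B(x_Q,c\ell(Q))$. By (2), we can fix $c$ so small that
$$|p_Q-x_Q|\le\ell(Q),\qquad\delta(p_Q)\approx\ell(Q),\qquad\omega^{p_Q}(Q)\ge1-\theta.$$

Hypotheses (a) and (b) enter only through the next lemma. For the Laplacian, compare [GMT] and [G, Theorem 1.2]. The idea of testing on the elliptic measure of one set appears in [KKPT].

**Lemma 1.** *Let $\mathcal F$ be a family of subcubes of $R$. Suppose there are pairwise disjoint Borel sets $S_Q\subset E$, $Q\in\mathcal F$, with $\omega^{p_Q}(S_Q)\ge1-2\theta$. Then $\sum_{Q\in\mathcal F}\sigma(Q)\le C_1\sigma(R)$.*

*Proof.* We may assume that $\mathcal F$ is finite. Write $\Delta_Q,q_Q,V_Q$ for $\Delta(p_Q),q(p_Q),V(p_Q)$, and set
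$$S=\bigcup_{Q\in\mathcal F}(S_Q\cap\Delta_Q),\qquad u(X)=\omega^X(S).$$
By disjointness, $S\cap S_Q=\Delta_Q\cap S_Q$. Hence, for $X\in\{p_Q,q_Q\}$,
$$|u(X)-\omega^X(\Delta_Q)|\le1-\omega^X(S_Q)\le2\theta H=\tfrac18.$$
By (5), $u(p_Q)\le1/4$ and $u(q_Q)\ge3/4$ for every $Q\in\mathcal F$.

By interior Hölder continuity, $V_Q$ contains two balls of radius $\approx\ell(Q)$, with $u\le1/3$ on one and $u\ge2/3$ on the other. Poincaré's inequality on the ball $V_Q$ therefore gives
$$\int_{V_Q}|\nabla\varphi|\gtrsim\ell(Q)^n\quad\text{whenever }\varphi\in W^{1,1}(V_Q)\text{ and }\|u-\varphi\|_{L^\infty(V_Q)}\le\tfrac1{10}.\tag6$$
The balls $V_Q$ lie in $B=B(x_R,3\ell(R))$. They have bounded overlap, because $V_Q\subset U_Q^C$ for a fixed $C$.

Under (a), sum (6) over $\mathcal F$, with $\varphi$ the approximant of $u$ in $B\cap\Omega$. Under (b), take $\varphi=u$. Then Cauchy–Schwarz gives $\int_{V_Q}|\nabla u|^2\delta\gtrsim\ell(Q)^n$, and we sum again. ∎

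*Remark.* One may replace $\mathbf 1_S$ by a function $f\in C_c(E)$, $0\le f\le1$, close to it in $L^1\big(\sum_{\mathcal F}(\omega^{p_Q}+\omega^{q_Q})\big)$. So (a) or (b) is needed only for solutions continuous up to the boundary.

For a cube $P$, put $\nu_P=\sigma(P)\,\omega^{p_P}$.

**Lemma 2.** *There is a constant $K$ such that the subcubes of any cube $R$ can be partitioned into trees $\mathcal T(P)$, with tops $P\in\mathrm{Top}$, satisfying $\sum_{P\in\mathrm{Top}}\sigma(P)\le2C_1\sigma(R)$ and*
$$\nu_P(Q)\ge\theta\sigma(Q),\qquad\nu_P\big(B(x_Q,40\ell(Q))\big)\le K\sigma(Q)\qquad(Q\in\mathcal T(P)).\tag7$$

*Proof.* Let $K\ge1$. For any cube $P$, both inequalities hold for $Q=P$. The *stopping cubes* of $P$ are the maximal $Q\subset P$ for which one of them fails. Call such a cube *low* if the first fails, and *high* otherwise. Let $\mathcal T(P)$ consist of the subcubes of $P$ contained in no stopping cube. Start with $P=R$ and repeat the construction in every stopping cube. This defines $\mathrm{Top}$ and the partition, and (7) holds.

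The low cubes of $P$ have total $\omega^{p_P}$-measure at most $\theta$. So the set $S_P$ obtained by removing them from $P$ satisfies $\omega^{p_P}(S_P)\ge1-2\theta$.

At every point $y$ of a high cube of $P$ we have $\sup_r r^{-n}\nu_P(B(y,r))\gtrsim K$. By the weak type $(1,1)$ inequality, the high cubes of $P$ have total $\sigma$-measure at most $C_2\sigma(P)/K$.

For $P\in\mathrm{Top}$, let $\mathcal L(P)$ consist of $P$ and all tops reached from $P$ through low stops only. The sets $S_Q$, $Q\in\mathcal L(P)$, are pairwise disjoint, so Lemma 1 gives
$$\sum_{Q\in\mathcal L(P)}\sigma(Q)\le C_1\sigma(P).$$
Fix $K\ge2C_1C_2$. Then the high cubes of all members of $\mathcal L(P)$ have measures summing to at most $\sigma(P)/2$. By induction, the tops reached from $R$ with exactly $j$ high stops have measures summing to at most $2^{-j}C_1\sigma(R)$. Sum over $j\ge0$. ∎

## 4. The Green function of a tree

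Fix one tree $\mathcal T=\mathcal T(P)$ and define
$$g=\sigma(P)\,G(p_P,\cdot),\qquad\rho=\frac{\delta(p_P)}{1000}\approx\ell(P),\qquad d(X)=\inf_{Q\in\mathcal T}\big(|X-x_Q|+\ell(Q)\big).$$
The function $d$ is the David–Semmes stopping distance. It is $1$-Lipschitz, and $d\ge\operatorname{dist}(\cdot,P)\ge\delta$.

First,
$$\sup_{B(x,r)}g\approx r\qquad\text{if }x\in E\text{ and }4d(x)<r\le250\rho.\tag8$$
Indeed, choose $Q\in\mathcal T$ with $|x-x_Q|+\ell(Q)<r/4$. Let $Q'\in\mathcal T$ be the cube containing $Q$ with $r/8\le\ell(Q')<r/4$. Then $Q'\subset B(x,r/2)$ and $B(x,4r)\subset B(x_{Q'},40\ell(Q'))$, so (8) follows from (3) and (7).

Second,
$$g(X)\lesssim d(X),\qquad|\nabla g(X)|\lesssim\frac{g(X)}{\delta(X)}\qquad\text{if }X\notin E\text{ and }d(X)\le20\rho.\tag9$$
Since $d(\hat X)\le2d(X)$, the first bound follows from (8) with $x=\hat X$ and $r=9d(X)$. The second is (4) when $X\in\Omega$, and is trivial otherwise.

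The next integration by parts follows the pattern of [LV], [HLMN] and [HMT], but uses only one Green function although $A$ is not symmetric.

**Lemma 3.** *Let $\Omega_P=\{X\in\Omega:\ d(X)\le3\delta(X),\ \delta(X)\le\rho\}$. Then*
$$\int_{\Omega_P}g\,|\nabla^2g|^2\lesssim\sigma(P).$$

*Proof.* **The cutoff.** Let $\chi(t)=\min\{1,(2-t)_+\}$. For $0<s<\rho$, define on $\Omega$
$$\psi=\chi\Big(\frac d{3\delta}\Big)\,\chi\Big(\frac\delta\rho\Big)\,\chi\Big(\frac s\delta\Big),\qquad w=|\nabla\psi|+\psi|\nabla A|.$$
The function $\psi$ is Lipschitz, has compact support in $\Omega\cap B(x_P,2\ell(P))\setminus\{p_P\}$, and equals $1$ on $\Omega_P\cap\{\delta\ge s\}$. On its support $d\le6\delta\le12\rho$. So by (9) and (1),
$$g\lesssim\delta,\qquad|\nabla g|\lesssim1,\qquad w\lesssim1/\delta\qquad\text{on }\operatorname{supp}\psi.\tag{10}$$

We claim that, uniformly in $s$,
$$\int w\lesssim\sigma(P).\tag{11}$$
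For the term $\psi|\nabla A|$, this is (1). For the other term, almost every $X$ with $\nabla\psi(X)\ne0$ satisfies
$$3\delta(X)\le d(X)\le6\delta(X),\qquad\text{or}\quad\delta(X)\approx\rho,\qquad\text{or}\quad\delta(X)\approx s.$$
Let $y\in E\cap B(X,2\delta(X))$. In the first case, $\delta(X)\le d(y)\le8\delta(X)$. So in every case $|X-y|\approx\delta(X)$ is comparable to one of the three numbers $d(y),\rho,s$. Since $\sigma(B(X,2\delta(X)))\gtrsim\delta(X)^n$ and $|\nabla\psi|\lesssim1/\delta$, Fubini's theorem gives
$$\int|\nabla\psi|\lesssim\int_{E\cap B(x_P,3\ell(P))}\ \int_{\{|X-y|\,\approx\,d(y),\ \rho\text{ or }s\}}\frac{dX}{|X-y|^{n+1}}\,d\sigma(y)\lesssim\sigma(P).$$
This proves (11).

**Integration by parts.** Fix $k$. Let $v=\partial_kg$ and $I=\int g\psi^2|\nabla v|^2$, which is finite. Differentiating the equation for $g$ gives
$$\operatorname{div}\big(A^T\nabla v+(\partial_kA^T)\nabla g\big)=0$$
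weakly near $\operatorname{supp}\psi$. Test this with $vg\psi^2$. By ellipticity, $I\lesssim|J_1|+|J_2|$, where
$$J_1=\int\psi^2v\,\nabla v\cdot A\nabla g,\qquad J_2=2\int vg\psi\,A^T\nabla v\cdot\nabla\psi+\int(\partial_kA^T)\nabla g\cdot\nabla(vg\psi^2).$$

An antisymmetric matrix pairs to zero with a Hessian. Hence, almost everywhere on $\operatorname{supp}\psi$,
$$\operatorname{div}(A\nabla g)=\operatorname{div}\big((A-A^T)\nabla g\big)=\sum_{i,j}\big(\partial_i(a_{ij}-a_{ji})\big)\,\partial_jg=O(|\nabla A|).$$
Since $v\nabla v=\frac12\nabla(v^2)$, it follows from (10) that
$$|J_1|=\frac12\Big|\int v^2\operatorname{div}(\psi^2A\nabla g)\Big|\lesssim\int w.$$

In $J_2$, expand the last gradient and use (10), which includes $gw\lesssim1$:
$$|J_2|\lesssim\int\big(g\psi|\nabla v|\,w+w+gw^2\big)\lesssim I^{1/2}\Big(\int w\Big)^{1/2}+\int w.$$
Therefore $I\lesssim\int w\lesssim\sigma(P)$. Sum over $k$ and let $s\to0$. ∎

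## 5. Flatness

The next lemma involves no differential equation. Compactness arguments are common in this subject; see, for example, [DS] and [HMMTZ].

**Lemma 4.** *Given $M\ge1$ and $\varepsilon>0$, there is $N\ge2$ with the following property. Let $F\subset\mathbb R^{n+1}$ be closed with $0\in F$. Put $\delta_F=\operatorname{dist}(\cdot,F)$ and $U=B(0,N)\cap\{\delta_F>1/N\}$. Suppose that $f:B(0,N)\to[0,\infty)$ is of class $C^1\cap W^{2,2}_{\rm loc}$ on $U$, and that*

1. *$f\le M(\delta_F+1/N)$ on $B(0,N)$;*
2. *$|\nabla f|\le Mf/\delta_F$ on $U$;*
3. *$\sup_{B(x,r)}f\ge r/M$ for $x\in F\cap B(0,N-1)$ and $1/N\le r\le1$;*
4. *$\int_Uf|\nabla^2f|^2\le1/N$.*

*Then there is a union $\Pi$ of one or two hyperplanes with $|\delta_F-\operatorname{dist}(\cdot,\Pi)|\le\varepsilon$ on $B(0,2)$.*

*Proof.* Suppose there are counterexamples $(F_N,f_N)$ with $N\to\infty$. Along a subsequence, $\delta_{F_N}\to\delta_\Pi$ locally uniformly, for some closed set $\Pi\ni0$. It suffices to show that $\Pi$ is a union of one or two hyperplanes.

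By 1 and 2, $|\nabla f_N|\le2M^2$ on any compact subset of $\mathbb R^{n+1}\setminus\Pi$ once $N$ is large. So a further subsequence converges locally uniformly off $\Pi$ to a function $h$ with $0\le h\le M\delta_\Pi$. Put $h=0$ on $\Pi$. Then $h$ is continuous, and by 1 the convergence is locally uniform in all of $\mathbb R^{n+1}$. Let $O=\{h>0\}$.

*We have $\Pi=\partial O$.* By 3, every point of $\Pi$ lies in $\overline O$. Since $h=0$ on $\Pi$, this gives $\Pi\subset\partial O$. Conversely, let $B$ be a closed ball disjoint from $\Pi$. By 2 and Gronwall's inequality along segments, $\max_Bf_N\le C_B\min_Bf_N$ for large $N$. So $h$ is either positive throughout $B$ or zero throughout $B$. Hence $\partial O\subset\Pi$.

*Each component $O'$ of $O$ is a half-space.* On compact subsets of $O'$, the $f_N$ are eventually bounded below by a positive constant, so $\nabla^2f_N\to0$ in $L^2$ there by 4. Thus $h$ agrees on $O'$ with an affine function $\lambda$. We have $O'\subset\{\lambda>0\}$, and $\lambda=h=0$ on $\partial O'$. So $O'$ is open and relatively closed in the connected set $\{\lambda>0\}$, and therefore equals it. Since $0\notin O'$, it is a half-space.

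Disjoint half-spaces have opposite normals, so $O$ has at most two components. It has at least one, since $0\in\partial O$. Hence $\Pi=\partial O$ is a union of one or two hyperplanes. ∎

### Proof that (a) or (b) implies (c)

Fix $\varepsilon>0$. Let $M$ dominate the constants in (8) and (9), and take $N$ from Lemma 4. Consider a tree $\mathcal T(P)$, with $g,d,\rho$ as in Section 4. Call $Q\in\mathcal T(P)$ *good* if, writing $\ell=\ell(Q)$,

- (i) $N\ell\le\rho$;
- (ii) $d<\ell/(4N)$ on $E\cap B(x_Q,2N\ell)$;
- (iii) $\int_{U_Q^N}g|\nabla^2g|^2\le\ell^n/N$.

If (i) and (ii) hold and $X\in B(x_Q,N\ell)$, then $\delta(X)\le\rho$ and $\hat X\in B(x_Q,2N\ell)$. Hence
$$d(X)\le\delta(X)+\ell/N\le2\rho.\tag{12}$$
In particular, $U_Q^N\cap\Omega\subset\Omega_P$.

**Good cubes are $\varepsilon$-flat.** Apply Lemma 4 to $F=(E-x_Q)/\ell$ and $f(X)=g(x_Q+\ell X)/\ell$. Conditions 1 and 2 follow from (9) and (12). Condition 3 follows from (8), (i) and (ii). Condition 4 is (iii).

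**The other cubes of the tree have measures summing to $\lesssim_N\sigma(P)$.** There are three cases.

The cubes failing (i) belong to $O_N(1)$ generations, each of which contributes at most $\sigma(P)$.

If $Q$ fails (ii), choose $y\in E\cap B(x_Q,2N\ell)$ with $d(y)\ge\ell/(4N)$, and let $\Sigma_Q=E\cap B(y,\ell/(8N))$. Since $d$ is $1$-Lipschitz and $Q\in\mathcal T(P)$,
$$\ell/(8N)\le d\le(2N+2)\ell\quad\text{on }\Sigma_Q.$$
Thus $z\in\Sigma_Q$ forces $\ell(Q)\approx_Nd(z)$ and $|z-x_Q|\lesssim_N\ell(Q)$. So the sets $\Sigma_Q$ have overlap at most $C_N$. They lie in $B(x_P,4N\ell(P))$ and satisfy $\sigma(\Sigma_Q)\gtrsim_N\sigma(Q)$, which gives the bound.

Finally, for the cubes that satisfy (i) and (ii) but fail (iii), bounded overlap and Lemma 3 give
$$\sum\sigma(Q)\lesssim N\sum\int_{U_Q^N}g|\nabla^2g|^2\lesssim_N\int_{\Omega_P}g|\nabla^2g|^2\lesssim\sigma(P).$$

Now sum over the trees of Lemma 2. For every cube $R$,
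$$\sum_{Q\subset R,\ Q\text{ not }\varepsilon\text{-flat}}\sigma(Q)\lesssim_\varepsilon\sum_{P\in\mathrm{Top}}\sigma(P)\lesssim\sigma(R).$$
By the BAUP criterion, $E$ is uniformly rectifiable. ∎

## 6. The known converse

We now derive (a) and (b) from (c) by the transference method of [HMM]. No novelty is claimed here. We use two published results.

**Bilateral corona decomposition** ([HMM, Lemma 2.2], based on work of David and Semmes). If $E$ is uniformly rectifiable, its cubes can be partitioned into bad cubes and trees, so that the bad cubes and the tops form a Carleson family. Each tree has a $\frac1{100}$-Lipschitz graph $\Gamma$ with the following property: for each $Q$ in the tree, inside $B(x_Q,100\ell(Q))$ each of $E$ and $\Gamma$ lies within $\ell(Q)/100$ of the other.

**Lipschitz domains.** Let $D$ be a bounded Lipschitz domain and $\delta_{\partial D}=\operatorname{dist}(\cdot,\partial D)$. Suppose that $\delta_{\partial D}|\nabla A|\lesssim1$ and that $\int_{B(y,t)\cap D}|\nabla A|^2\delta_{\partial D}\lesssim t^n$ for $y\in\partial D$, $t>0$. Then elliptic measure in $D$ is $A_\infty$ ([KP]; see [HMMTZ, §1] for this formulation). Consequently [BPTT, Theorem 1.1 and Corollary 1.3], if $Lu=0$ and $|u|\le1$ in $D$, then for each $\varepsilon\in(0,1)$ there is $\varphi_D\in C^\infty(D)$ with $|u-\varphi_D|\le\varepsilon$, and
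$$\int_D|\nabla u|^2\delta_{\partial D}\lesssim(\operatorname{diam}D)^n,\qquad\int_D|\nabla\varphi_D|\lesssim_\varepsilon(\operatorname{diam}D)^n.\tag{13}$$
The constants depend on $D$ only through its Lipschitz character.

These hypotheses on $A$ hold uniformly for $D\subset\Omega$. Indeed, $\delta_{\partial D}\le\delta$ in $D$, and (1) gives $\int_{B(y,t)\cap\Omega}|\nabla A|\lesssim t^n$ for every ball: use the pointwise bound if $\delta(y)>2t$, and the integral bound otherwise.

**Lemma 5.** *Assume (c), and let $B=B(x,r)$ with $x\in E$. There are domains $D_j\subset\Omega$ of uniform Lipschitz character, with $\sum_j(\operatorname{diam}D_j)^n\lesssim r^n$, such that for every $X\in B\cap\Omega$ the ball $B(X,\delta(X)/8)$ lies in some $D_j$.*

*Proof.* For $X\in B\cap\Omega$, let $\ell_X$ be the power of $2$ with $\ell_X\le\delta(X)<2\ell_X$. Let $Q_X$ be the cube of side $\ell_X$ containing $\hat X$, if that generation exists. These cubes lie in $O(1)$ cubes of side $\lesssim r$, and we restrict the corona decomposition to those. The bad cubes and tops then satisfy $\sum\ell(Q)^n\lesssim r^n$.

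For a bad cube $Q$, take a maximal $\ell(Q)/4$-separated subset of $\{X:Q_X=Q\}$, and use the $O(1)$ balls of radius $\ell(Q)/2$ centred at its points. If $Q_X$ does not exist, then $\operatorname{diam}E\lesssim\ell_X\le r$. In the same way, $O(1)$ balls suffice for each such value of $\ell_X$, and their contributions form a geometric series.

Now take a tree with top $P$ and graph $\Gamma$, and let $e$ be the vertical unit vector for $\Gamma$. Put $B^+=B(x_P+10\ell(P)e,\ell(P))$. Let $D^+$ be the union of the convex hulls of $B^+\cup B(X,\ell_X/4)$, over all $X$ above $\Gamma$ with $Q_X$ in the tree. If nonempty, $D^+$ is star-shaped with respect to the ball $B^+$ and has diameter $\approx\ell(P)$. It is therefore a Lipschitz domain of uniform character.

To see that $D^+\subset\Omega$, it suffices to show that each hull misses $E$. Write a point of the hull as $Y=(1-t)Y_0+tY_1$, with $Y_0\in B(X,\ell_X/4)$, $Y_1\in B^+$ and $0\le t\le1$. Bilateral approximation gives $\operatorname{dist}(X,\Gamma)\ge0.99\,\ell_X$, so $Y_0$ lies at height at least $\ell_X/2$ above $\Gamma$. The vector $Y_1-Y_0$ has length at most $16\ell(P)$ and vertical component at least $4\ell(P)$. With $m=\max\{\ell_X,t\ell(P)\}$, it follows that
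$$\operatorname{dist}(Y,\Gamma)\ge m/4,\qquad|Y-x_{Q_X}|\le20m.$$
The cube $Q'\supset Q_X$ with $m\le\ell(Q')<2m$ belongs to the tree, and the approximation property for $Q'$ shows that $Y\notin E$.

Define $D^-$ in the same way below $\Gamma$. The balls and the domains $D^\pm$ form the required family. ∎

### Proof that (c) implies (a) and (b)

Let $u$ be a solution with $|u|\le1$, and take the domains of Lemma 5. Each $X\in B\cap\Omega$ lies in some $D_j$ with $\delta(X)\le8\delta_{\partial D_j}(X)$. Summing the first estimate in (13) gives (b).

For (a), the functions $\Phi_j=(\varphi_{D_j}+2)\mathbf 1_{D_j}$ take values in $[0,4]$. By (13) and the bound $\mathcal H^n(\partial D_j)\lesssim(\operatorname{diam}D_j)^n$, they have total variation $\lesssim_\varepsilon(\operatorname{diam}D_j)^n$. Total variation is subadditive under maxima and lower semicontinuous. So $\Phi=\sup_j\Phi_j-2$ has total variation $\lesssim_\varepsilon r^n$, and $|\Phi-u|\le\varepsilon$ on $B\cap\Omega$.

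Finally, smooth $\Phi$ as in [AFP, Theorem 3.9]. Take a locally finite smooth partition of unity $(\zeta_i)$ on $B\cap\Omega$ and set $\varphi=\sum_i(\zeta_i\Phi)*\eta_i$, with mollifiers $\eta_i$ of sufficiently small support. Then $\int_{B\cap\Omega}|\nabla\varphi|\lesssim_\varepsilon r^n$. Since $\zeta_i$ and $\zeta_iu$ are uniformly continuous, we can also arrange $|\varphi-u|\le2\varepsilon$. As $\varepsilon$ is arbitrary, (a) follows, and the theorem is proved. ∎
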